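# The weak interior of convex combinations of slices in C\*-algebras and JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the relative weak interior of every convex combination of slices of the unit ball of an arbitrary C\*-algebra. It follows that the ball is weakly stable if and only if the algebra is scattered with finite-dimensional irreducible representations. This strengthens a theorem of Becerra Guerrero and Fernández-Polo in both directions. We extend the characterization to all JB\*-triples and determine the points of weak stability in every C\*-algebra. The main tool is that the ball of every JB\*-triple is uniformly stable in norm, with optimal exponent $1/2$.

## 1. Introduction

Let $X$ be a Banach space with closed unit ball $B_X$. Functionals in inequalities are real-linear; in the complex case we take real parts. *Weights* are numbers $\lambda_1,\dots,\lambda_n>0$ with sum $1$. A *basic set* is a nonempty set
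$$U=\{x\in B_X: f_k(x)>a_k,\ k=1,\dots,m\},\qquad f_k\in X^*,$$
and a *slice* is a basic set with $m=1$. We write $\widetilde U$ for the subset of $B_{X^{**}}$ defined by the same inequalities. The symbol $\operatorname{int}$ denotes interior in the relative weak topology of $B_X$, and a bar denotes norm closure.

We consider the following properties of $X$.

- **CWO** (weak stability of $B_X$): every finite convex combination of relatively weakly open subsets of $B_X$ is relatively weakly open.
- **P1**: $C=\operatorname{int}C$ for every convex combination $C$ of slices.
- $\overline{\mathbf{P1}}$: $C\subset\operatorname{int}\overline C$ for every such $C$.
- **P2**: $\operatorname{int}C\ne\emptyset$ for every such $C$.

The norm analogue is property **(co)** of [2]: every decomposition $x=\sum\lambda_ix_i$ in $B_X$ can be followed, continuously and with arbitrarily small changes of the $x_i$, as $x$ moves in a small enough norm neighbourhood in $B_X$.

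### Previous results

Abrahamsen and Lima [1] and Haller, Kuuseok and Põldvere [10] showed that $C_0(K)$ has P1 exactly when $K$ is scattered. Becerra Guerrero and Fernández-Polo [3] proved the following.

1. A C\*-algebra has $\overline{\mathrm{P1}}$ if and only if it is scattered with finite-dimensional irreducible representations.
2. For a *compact* C\*-algebra $A$, the algebra $C_0(K,A)$ has P1 if and only if $K$ is scattered and $A$ is a $c_0$-sum of matrix algebras.
3. Finite-dimensional C\*-algebras have (co).

Fernández-Polo [6] extended the third result to weakly compact JB\*-triples. López-Pérez and Medina [15], using [14], proved that for $L_1$-preduals each of the four properties above is equivalent to $X^*=\ell_1(\Gamma)$. They also proved that $C_0(K,X)$ has CWO if $K$ is scattered and $X$ has CWO and (co). Recently Haller [9] proved that P1 and CWO are always equivalent, and that $\overline{\mathrm{P1}}$ does **not** imply P1, even when $X^*$ is an $\ell_1$-sum of two-dimensional spaces.

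To my knowledge, the C\*-algebras with P1, or with P2, have not been characterized before.

### New results

**Theorem A.** *Let $X$ be a C\*-algebra, a JB\*-triple, or any complex Banach space whose bidual is linearly isometric to a JB\*-triple. The following are equivalent.*

1. *$X$ has CWO.*
2. *$X$ has P1.*
3. *$X$ has $\overline{\mathrm{P1}}$.*
4. *$X$ has P2.*
5. *$\operatorname{int}\overline{\tfrac12(S-S)}\neq\emptyset$ for every slice $S$.*
6. *$X^{**}$ is an $\ell_\infty$-sum of finite-dimensional Cartan factors.*

*For a C\*-algebra, (6) says that it is scattered with finite-dimensional irreducible representations.*

The characterization in [3] is (3)⇔(6) for C\*-algebras. Theorem A removes the closure from its conclusion and weakens the hypothesis of its converse to (5).

The next theorem treats each convex combination separately, in every C\*-algebra $A$. Write $A^{**}=F\oplus N$, where $F$ is a product of matrix algebras and $N$ has no nonzero finite-dimensional direct summand. Let $Q$ be the projection onto $N$.

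**Theorem B.** *Let $A$ be a C\*-algebra, let $U_1,\dots,U_n\subset B_A$ be basic sets, let $\lambda_i$ be weights, and put $C=\sum\lambda_iU_i$. Then*
$$\operatorname{int}C=C\cap\operatorname{int}\overline C=B_A\cap\Big\{\sum_i\lambda_ix_i:\ x_i\in\widetilde U_i,\ Qx_1=\dots=Qx_n\Big\},\tag{1.1}$$
$$\operatorname{int}C\ne\emptyset\iff\operatorname{int}\overline C\ne\emptyset\iff\bigcap_iQ(\widetilde U_i)\neq\emptyset.\tag{1.2}$$

For example, if $A$ has no nonzero finite-dimensional representation, then $\operatorname{int}\sum\lambda_iU_i=\bigcap U_i$.

Put $I=A\cap F$. We shall see that $I$ is the largest closed ideal of $A$ that is scattered with finite-dimensional irreducible representations.

**Theorem C.** *Let $A$ be a C\*-algebra, and give $B_A$ the weak topology.*

*(a) The map $B_A^n\to B_A$, $(x_i)\mapsto\sum\lambda_ix_i$, is open at the point $(x_i)$ if and only if $x_i-x_j\in I$ for all $i,j$.*

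*(b) A point $z\in B_A$ is interior to every convex combination of slices containing it if and only if $z+I$ is an extreme point of $B_{A/I}$. The same holds with relatively weakly open sets in place of slices.*

Here "open at a point" means that neighbourhoods of the point are mapped onto neighbourhoods of its image. We regard $0$ as an extreme point of $\{0\}$.

These results rest on the following estimate.

**Theorem D.** *Let $E$ be a JB\*-triple, or a closed real subtriple of one. Let $x_i\in B_E$, let $\lambda_i$ be weights, put $x=\sum\lambda_ix_i$, and let $0<\delta\le2$. There are continuous maps $\Phi_i:\{y\in B_E:\|y-x\|\le\delta\}\to B_E$ such that*
$$\sum_i\lambda_i\Phi_i(y)=y,\qquad\|\Phi_i(y)-x_i\|\le10\sqrt{\delta/\lambda_i}.$$
*In particular, every C\*-algebra and every JB\*-triple has (co).*

The estimates in [3] depend on a spectral gap of $x$. The absence of any such dependence is what allows us to pass from $\overline C$ to $C$.

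## 2. Standard facts

We use the following facts; see [4] for background. A C\*-algebra is a JB\*-triple under $\{a,b,c\}=\frac12(ab^*c+cb^*a)$.

**(J1)** A unital JB\*-algebra $J$ is a JB\*-triple under
$$\{a,b,c\}=(a\circ b^*)\circ c+(c\circ b^*)\circ a-(a\circ c)\circ b^*.$$
Put $\mathsf U(a)h=2a\circ(a\circ h)-a^2\circ h$, which is $aha$ in a C\*-algebra. One has $\mathsf U(a)^2=\mathsf U(a^2)$. The closed subalgebra generated by $1$ and two self-adjoint elements is isometrically \*-isomorphic to a unital Jordan \*-subalgebra of a C\*-algebra [17]. The ball $B_J$ is the closed convex hull of $\{e^{\mathrm ik}:k=k^*\}$ [18].

**(J2)** Every JB\*-triple embeds isometrically as a subtriple in an $\ell_\infty$-sum of some $B(H)$ and copies of the 27-dimensional exceptional Cartan factor [8]. Each element of that factor is a nonnegative combination of orthogonal tripotents whose sum $u$ is unitary [13]. The operations $a\circ b=\{a,u,b\}$ and $a^*=\{u,a,u\}$ make the factor a unital JB\*-algebra with the same norm and triple product, in which these tripotents are projections.

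**(J3)** A JB\*-triple that is a dual space is called a JBW\*-triple, and its predual is unique. The bidual of a JB\*-triple is a JBW\*-triple. Every JBW\*-triple is an $\ell_\infty$-sum of Cartan factors and a JBW\*-triple without minimal tripotents; its predual is the corresponding $\ell_1$-sum [7, 8]. The infinite-dimensional Cartan factors are of the following kinds: $B(H,K)$; the spaces $\{x\in B(\ell_2(\Gamma)):x^t=\sigma x\}$ with $\sigma=\pm1$; and spin factors, which are reflexive. In a von Neumann algebra only factors $B(H)$ occur.

**(J4)** Let $M$ be a JBW\*-triple, with Peirce spaces $M_k(v)$ for a tripotent $v$.

- $M_2(v)$ is an inner ideal and a JBW\*-algebra, and $M_0(v)$ is a JBW\*-triple.
- $\|a+b\|=\max(\|a\|,\|b\|)$ for $a\in M_2(v)$ and $b\in M_0(v)$.
- Each $y\in M$ is positive in $M_2(r)$, where $r$ is its range tripotent.
- The extreme points of $B_M$ are the complete tripotents, that is, those with $M_0(v)=0$.
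- For every tripotent $u$ there is a tripotent $v$ orthogonal to $u$ such that $u+v$ is complete.

Finally, a C\*-algebra is scattered if and only if its bidual is a product of type I factors [11, Theorem 2.2]. Hence it is scattered with finite-dimensional irreducible representations if and only if its bidual is a product of matrix algebras.

The bidual of a closed ideal $J\subset A$ is its weak\* closure, a direct summand of $A^{**}$. This summand is a product of matrix algebras exactly when $J\subset F$. This proves the description of $I$ given above.

## 3. Uniform stability in norm

Fix $0<\delta\le2$ and put
$$\varphi(t)=\sqrt{\frac{1-t}{1+\delta-t}},\qquad 0\le t\le1.$$
Then
$$(1+\delta)\varphi(t)^2+t\big(1-\varphi(t)^2\big)=1.\tag{3.1}$$
Also $(1-\varphi)^2\le1-\varphi^2=\delta/(1+\delta-t)$, so
$$(1-\varphi(t))^2\big((1+\delta)^2-t^2\big)\le\delta(1+\delta+t)\le4\delta.\tag{3.2}$$

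**Lemma 3.1.** *Let $J$ be a unital JB\*-algebra and let $0\le y\le1$. Suppose that $\sum\lambda_jh_j=0$ and $\|y+h_j\|\le1+\delta$ for all $j$. Then*
$$\|y+\mathsf U(\varphi(y))h_j\|\le1,\qquad\|h_j-\mathsf U(\varphi(y))h_j\|\le8\sqrt{\delta/\lambda_j}.$$

*Proof.* Put $p=\varphi(y)$, $a=\sqrt{1+\delta}\,p$ and $w=(y+h_j)/(1+\delta)$. By (3.1), $0\le a\le1$ and
$$y+\mathsf U(p)h_j=\mathsf U(a)w+1-a^2.$$
We claim that the right side lies in $B_J$ for every $w\in B_J$. By (J1) it suffices to consider $w=e^{\mathrm ik}$ with $k=k^*$, and we may then compute in a C\*-algebra containing $1,a,k$. There
$$awa+1-a^2=\begin{pmatrix}a&\sqrt{1-a^2}\end{pmatrix}\begin{pmatrix}w&0\\0&1\end{pmatrix}\begin{pmatrix}a\\ \sqrt{1-a^2}\end{pmatrix}$$
is a product of contractions. This proves the first estimate.

Write $h_j=k_j+\mathrm il_j$ with $k_j,l_j$ self-adjoint. Since $\sum\lambda_jh_j=0$,
$$y^2+\sum_j\lambda_j(k_j^2+l_j^2)=\sum_j\lambda_j(y+h_j)^*\circ(y+h_j)\le(1+\delta)^2.$$
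Thus $\lambda_jk_j^2\le(1+\delta)^2-y^2$. Compute in a C\*-algebra containing $1,y,k_j$. By (3.2),
$$\|k_j(1-p)\|^2=\|(1-p)k_j^2(1-p)\|\le4\delta/\lambda_j.$$
Therefore $k_j-pk_jp=k_j(1-p)+(1-p)k_jp$ has norm at most $4\sqrt{\delta/\lambda_j}$. The same holds for $l_j$. ∎

**Lemma 3.2.** *For each element $y$ of a JB\*-triple $E$, there is an isometric triple embedding of $E$ into a unital JB\*-algebra that sends $y$ to a positive element.*

*Proof.* By (J2) we may treat the summands separately, and (J2) settles the exceptional ones. In $B(H)$, let $y=v|y|$ be the polar decomposition. The operator
$$u=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}$$
is unitary on $H\oplus H$. The map $x\mapsto u^*(x\oplus0)$ is an isometric triple embedding that sends $y$ to $|y|\oplus0$. ∎

**Proof of Theorem D.** The function $\beta(t)=\big(1-\sqrt{1+\delta}\,\varphi(t)\big)^{1/2}$ is continuous on $[0,1]$ and vanishes at $0$. So it is a uniform limit of odd real polynomials $q_m$.

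An odd real polynomial $q$ can be evaluated at $y\in B_E$ using triple powers, and Lemma 3.2 gives $\|q(y)\|\le\sup_{[0,1]}|q|$. Hence $b(y)=\lim q_m(y)$ defines a continuous map $B_E\to E$. With $b=b(y)$, define a real-linear operator on $E$ by
$$T_yh=\frac1{1+\delta}\Big(h-2\{b,b,h\}+\{b,\{b,h,b\},b\}\Big),$$
and put
$$\Phi_i(y)=y+T_y(x_i-x).$$
These maps are continuous, take values in $E$, and satisfy $\sum\lambda_i\Phi_i(y)=y$.

Fix $y\in B_E$ with $\|y-x\|\le\delta$ and apply Lemma 3.2, to the ambient complex triple in the real case. Then $0\le y\le1$, the element $b=\beta(y)$ is self-adjoint, and
$$(1+\delta)T_yh=h-2b^2\circ h+\mathsf U(b^2)h=\mathsf U(1-b^2)h=(1+\delta)\mathsf U(\varphi(y))h.$$
The elements $h_i=x_i-x$ satisfy the hypotheses of Lemma 3.1. Hence $\|\Phi_i(y)\|\le1$ and
$$\|\Phi_i(y)-x_i\|\le\|y-x\|+\|T_yh_i-h_i\|\le\delta+8\sqrt{\delta/\lambda_i}\le10\sqrt{\delta/\lambda_i}.\qquad∎$$

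In a C\*-algebra the formula is simply $\Phi_i(y)=y+\varphi(|y^*|)(x_i-x)\varphi(|y|)$.

Call a Banach space $X$ *uniformly stable* if, for all weights $\lambda_i$ and all $\varepsilon>0$, there is $\delta>0$ with the following property. Whenever $x_i,y\in B_X$ and $\|y-\sum\lambda_ix_i\|<\delta$, there are $y_i\in B_X$ with $y=\sum\lambda_iy_i$ and $\|y_i-x_i\|<\varepsilon$.

By Theorem D, JB\*-triples are uniformly stable. The property clearly passes to ranges of contractive projections.

**Lemma 3.3.** *If $X^{**}$ is uniformly stable, then so is $X$.*

*Proof.* Fix weights and $\varepsilon>0$. For $k\ge1$ let $\delta_k$ correspond to $2^{-k}\varepsilon$ in $X^{**}$, with $\delta_k\to0$. We show that $\delta_1$ works for $\varepsilon$ in $X$.

Suppose that $y,x_i^k\in B_X$ and $\|y-\sum\lambda_ix_i^k\|<\delta_k$. Then $y=\sum\lambda_iv_i$ with $v_i\in B_{X^{**}}$ and $\|v_i-x_i^k\|<2^{-k}\varepsilon$. By the principle of local reflexivity, $v_i$ lies in the weak\* closure of
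$$K_i=\{x\in B_X:\|x-x_i^k\|<2^{-k}\varepsilon\}.$$
So $y$ lies in the weak closure, hence in the norm closure, of the convex set $\sum\lambda_iK_i$. Choose $x_i^{k+1}\in K_i$ with $\|y-\sum\lambda_ix_i^{k+1}\|<\delta_{k+1}$.

Starting from $x_i^1=x_i$, this produces Cauchy sequences whose limits are the required $y_i$. ∎

## 4. The interior formula

**Theorem 4.1.** *Let $X$ be a real or complex Banach space with $X^*=\big(\bigoplus_\gamma G_\gamma\big)_{\ell_1}\oplus_1Y$, where each $G_\gamma$ is finite-dimensional. Write*
$$X^{**}=F\oplus_\infty N,\qquad F=\Big(\bigoplus_\gamma G_\gamma^*\Big)_{\ell_\infty},\qquad N=Y^*,$$
*and let $Q$ be the projection onto $N$. Either summand may be zero. Assume that*

- *$X^{**}$ is uniformly stable, and*
- *the extreme points of $B_N$ are weak\* dense in $B_N$.*

*Then (1.1) and (1.2) hold with $X$ in place of $A$.*

*Proof.* For a basic set $U$, let $\widehat U\subset B_{X^{**}}$ be defined by the corresponding non-strict inequalities. It is convex and weak\* compact. Goldstine's theorem gives
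$$\widetilde U\subset\overline U^{\,w^*}\subset\widehat U.\tag{4.1}$$
A convex combination of points of $\widehat U$ lies in $\widetilde U$ if one of its terms with positive weight does.

Call a tuple $(x_i)\in B_{X^{**}}^n$ *aligned* if $Qx_1=\dots=Qx_n$, and call $\sum\lambda_ix_i$ its barycentre. Let $D$ be the set of barycentres of aligned tuples in $\prod\widetilde U_i$.

**Step 1.** *Every $z\in D$ has a relatively weak\* open neighbourhood $V$ in $B_{X^{**}}$ with $V\cap B_X\subset C$.*

The truncation in this step follows the treatment of $\ell_1$-sums in [3].

Write $U_i=\{x\in B_X:f_{ik}(x)>a_{ik}\text{ for all }k\}$ with $\|f_{ik}\|\le1$. Let $z$ be the barycentre of an aligned tuple $(x_i)\in\prod\widetilde U_i$. Choose $\varepsilon>0$ such that $f_{ik}(x_i)>a_{ik}+4\varepsilon$ for all $i,k$.

Since $z-x_i\in F$, there is a coordinate projection $P$ onto a finite sum of the spaces $G_\gamma^*$ such that
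$$|f_{ik}((1-P)(z-x_i))|<\varepsilon\quad\text{for all }i,k.$$
Let $\delta$ correspond to $\varepsilon$ in the uniformly stable space $PX^{**}$. Put
$$V=\{y\in B_{X^{**}}:\|P(y-z)\|<\delta,\ |f_{ik}((1-P)(y-z))|<\varepsilon\text{ for all }i,k\}.$$
This set is relatively weak\* open, because $P$ is weak\* continuous and has finite rank.

Let $y\in V\cap B_X$. Then $Py=\sum\lambda_iv_i$ with $v_i\in B_{PX^{**}}$ and $\|v_i-Px_i\|<\varepsilon$. The elements $y_i=v_i+(1-P)y$ lie in $B_{X^{**}}$ and have barycentre $y$. Moreover,
$$y_i-x_i=(v_i-Px_i)+(1-P)(y-z)+(1-P)(z-x_i),$$
so $f_{ik}(y_i)>a_{ik}+\varepsilon$.

Put $U_i'=\{x\in B_X:f_{ik}(x)>a_{ik}+\varepsilon\text{ for all }k\}$. By Goldstine's theorem, $y$ is in the weak closure of the convex set $\sum\lambda_iU_i'$, hence in its norm closure. By Lemma 3.3, $X$ is uniformly stable. Therefore $y=\sum\lambda_iy_i'$, where each $y_i'\in B_X$ is at distance less than $\varepsilon$ from $U_i'$. Then $y_i'\in U_i$, and so $y\in C$.

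**Step 2.** *If $W\subset\overline C$ is a basic set, then every $y\in\widetilde W$ is the barycentre of an aligned tuple in $\prod\widehat U_i$.*

The set $\sum\lambda_i\widehat U_i$ is weak\* compact and contains $W$. By (4.1) it contains $\widetilde W$. Choose extreme points $u_\alpha$ of $B_N$ converging weak\* to $Qy$. Eventually $(1-Q)y+u_\alpha\in\widetilde W$, so
$$(1-Q)y+u_\alpha=\sum_i\lambda_ix_{i,\alpha},\qquad x_{i,\alpha}\in\widehat U_i.$$
Extremality forces $Qx_{i,\alpha}=u_\alpha$ for all $i$. Any weak\* cluster point of these tuples is as required.

**Step 3.** *$C\cap\operatorname{int}\overline C\subset D$.*

Let $z=\sum\lambda_iz_i$ with $z_i\in U_i$, and let $W$ be a basic set with $z\in W\subset\overline C$. We must make the inequalities in Step 2 strict. Let
$$G=\{w\in B_{X^{**}}:z+t(z-w)\in B_{X^{**}}\text{ for some }t>0\}.$$
This is the smallest face of $B_{X^{**}}$ containing $z$. Thus a tuple in $B_{X^{**}}^n$ has barycentre in $G$ exactly when all its entries are in $G$.

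Fix $j$. Choose $s\in(0,1)$ so small that $y=(1-s)z+sz_j\in W$. By Step 2, $z$ and $y$ are barycentres of aligned tuples $(x_i)$ and $(y_i)$ in $\prod\widehat U_i$. All the points $z_i,x_i,y,y_i$ lie in $G$. Put
$$w_j=(1-s)x_j+sz_j,\qquad w_i=y_i\quad(i\ne j).$$
Then $w_j\in\widetilde U_j$ and $Qw_j=(1-s)Qz+sQz_j=Qy$. So $(w_i)$ is aligned, and its barycentre $w$ lies in $G$.

For small $t>0$, the point $w'=z+t(z-w)$ therefore lies in $\widetilde W$. By Step 2 it is the barycentre of an aligned tuple $(w_i')\in\prod\widehat U_i$. The tuple
$$x_i^{(j)}=\frac{tw_i+w_i'}{1+t}\qquad(i=1,\dots,n)$$
is aligned, lies in $\prod\widehat U_i$, has barycentre $z$, and satisfies $x_j^{(j)}\in\widetilde U_j$.

Averaging these tuples over $j=1,\dots,n$ gives an aligned tuple in $\prod\widetilde U_i$ with barycentre $z$. Thus $z\in D$.

**Conclusion.** Steps 1 and 3 give
$$D\cap B_X\subset\operatorname{int}C\subset C\cap\operatorname{int}\overline C\subset D\cap B_X,$$
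which is (1.1).

If $\operatorname{int}\overline C$ is nonempty, it meets $C$, so $D\ne\emptyset$. If $D\ne\emptyset$, then Step 1 and Goldstine's theorem give $\operatorname{int}C\ne\emptyset$. Finally, $D\ne\emptyset$ means exactly that $\bigcap Q(\widetilde U_i)\ne\emptyset$. This proves (1.2). ∎

## 5. Density of extreme points

For von Neumann algebras, results like the next lemma are classical and go back to Dye [5]. The proof combines Lindenstrauss's argument for Lyapunov's theorem [12] with the Halmos dilation.

**Lemma 5.1.** *Let $N$ be a JBW\*-triple none of whose Cartan factor summands is finite-dimensional or a spin factor. Then the extreme points of $B_N$ are weak\* dense in $B_N$.*

*Proof.* The ball of an $\ell_\infty$-sum is the product of the balls, with the product weak\* topology. So it suffices to treat each summand in (J3). Fix $z\in B_N$.

*Case 1: $N$ has no minimal tripotents.* Let $f_1,\dots,f_m$ be weak\* continuous functionals. By the Krein–Milman theorem, the set
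$$L=\{y\in B_N:f_k(y)=f_k(z),\ k=1,\dots,m\}$$
has an extreme point $y$. We show that $y$ is extreme in $B_N$.

Suppose not. We claim that there is a nonzero tripotent $v$ with
$$y=y'+y'',\qquad y'\in N_2(v),\quad\|y'\|<1,\quad y''\in N_0(v).$$
If $y$ is a tripotent, it is not complete. Take a nonzero tripotent $v\in N_0(y)$ and $y'=0$. Otherwise $0\le y\le r$ and $y\ne r$ in $N_2(r)$, where $r$ is the range tripotent of $y$. Take a nonzero spectral projection $v=1_{[0,t]}(y)$ with $t<1$, and $y'=y\circ v$. This proves the claim.

The inner ideal $N_2(v)$ is infinite-dimensional, since otherwise it would contain a minimal tripotent of $N$. So it contains an element $h$ with $0<\|h\|\le1-\|y'\|$ that is annihilated by all the $f_k$. By (J4), $y\pm h\in L$, a contradiction.

In the remaining cases, the weak\* topology on the ball is the weak operator topology. It suffices to find an extreme point with the same prescribed finite compression as $z$.

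*Case 2: $N=B(H,K)$.* After transposing, we may assume that $\dim K=\infty$. Let $H_0\subset H$ and $K_0\subset K$ be finite-dimensional, and put $a=P_{K_0}z|_{H_0}$. Choose an isometry $j:H_0\to K_0^\perp$. Define $u=a+j(1-a^*a)^{1/2}$ on $H_0$, and $u=0$ on $H_0^\perp$.

Then $u$ is a partial isometry with initial space $H_0$. Extend it to a complete tripotent $u+v$ by (J4). Since $v$ vanishes on $H_0$, the compression of $u+v$ is $a$.

*Case 3: $N=\{x\in B(\ell_2(\Gamma)):x^t=\sigma x\}$ with $\Gamma$ infinite.* Let $a$ be the compression of $z$ to a finite set $\Gamma_0\subset\Gamma$. On $\Gamma_0$ together with a disjoint copy of it in $\Gamma$, put
$$u=\begin{pmatrix}a&(1-aa^*)^{1/2}\\ \sigma(1-a^*a)^{1/2}&-\sigma a^*\end{pmatrix}.$$
This matrix is unitary. Since $a^t=\sigma a$, we have $(a^*a)^t=aa^*$, and hence $u^t=\sigma u$. Extend $u$ by zero, and then to a complete tripotent as in Case 2. Its compression to $\Gamma_0$ is $a$. ∎

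## 6. Proofs of the main theorems

Let $X$ be as in Theorem A. By (J3), $X^{**}=F\oplus_\infty N$, where $F$ is the sum of the finite-dimensional Cartan factor summands. Theorem D and Lemma 5.1 verify the hypotheses of Theorem 4.1 whenever $N$ has no spin factor summand. This gives the following.

**Theorem 6.1.** *Let $X$ be as in Theorem A. If $X^{**}$ has no infinite-dimensional spin factor as a summand, then (1.1) and (1.2) hold for $X$.*

C\*-algebras satisfy this hypothesis, so **Theorem B** follows.

**Proof of Theorem A.** The implications (1)⇒(2)⇒(3)⇒(5) and (2)⇒(4)⇒(5) are immediate. The last sentence of the theorem was explained in Section 2.

(6)⇒(1). Here $Q=0$, so (1.1) shows that every convex combination of basic sets is relatively weakly open. Every relatively weakly open set is a union of basic sets, so CWO follows.

(5)⇒(6). Suppose that $N\ne0$. First assume that $N$ has no spin factor summand. Choose a norm-one $f\in X^*$ with $f=f\circ Q$ on $X^{**}$, and put $S=\{x\in B_X:f(x)>\frac12\}$. The sets $Q(\widetilde S)$ and $Q(-\widetilde S)$ are disjoint. By (1.2), condition (5) fails.

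Now assume that $X^{**}$ has an infinite-dimensional spin factor summand $Z$, with weak\* continuous projection $P$. Since $Z$ is reflexive, $B_Z$ has slices of arbitrarily small diameter. Choose $g\in Z^*$ and $a<\|g\|$ such that $\{v\in B_Z:g(v)\ge a\}$ has diameter at most $1$. By reflexivity, $f=g\circ P$ is weak\* continuous. Hence $S=\{x\in B_X:f(x)>a\}$ is a slice.

Suppose that a basic set $W$ lies in $\overline{\frac12(S-S)}$. By (4.1), $\widetilde W\subset\frac12(\widehat S-\widehat S)$, so $\|Py\|\le\frac12$ for all $y\in\widetilde W$. Fix such a $y$, and choose a nonzero $v\in Z$ annihilated by the functionals defining $W$. There is $t>0$ with $\|Py+tv\|=1$. Then $y+tv\in\widetilde W$, a contradiction. So (5) fails again. ∎

**Proof of Theorem C.** (a) If all the differences $x_i-x_j$ lie in $I$, then $(x_i)$ is aligned. By (1.1), $\sum\lambda_ix_i\in\operatorname{int}\sum\lambda_iU_i$ for all basic sets $U_i\ni x_i$.

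Otherwise, say $Qx_1\ne Qx_2$. Choose a weak\* continuous $f=f\circ Q$ and $a\in\mathbb R$ with $f(x_1)>a>f(x_2)$. In $B_A$, take the slices $U_1=\{f>a\}$, $U_2=\{f<a\}$, and $U_i=B_A$ for $i>2$. By (1.2), $\sum\lambda_iU_i$ has empty interior.

(b) If $z+I$ is extreme, then every decomposition $z=\sum\lambda_ix_i$ in $B_A$ has $x_i-z\in I$. By (a), $z$ is interior to every convex combination of relatively weakly open sets containing it.

If $z+I$ is not extreme, we use Kadison's description of extreme points [16, Proposition 1.4.7]: a contraction $w$ in a C\*-algebra $B$ is extreme exactly when $(1-ww^*)B(1-w^*w)=0$. It gives $a\in B_A$ with
$$h=\tfrac12(1-zz^*)a(1-z^*z)\notin I.$$
Since $(1-t)^{1/2}(1+t)\le\sqrt2$ on $[0,1]$, we can write $h=(1-|z^*|)^{1/2}c\,(1-|z|)^{1/2}$ with $\|c\|\le1$. Let $z=v|z|$ be the polar decomposition in $A^{**}$. Then
$$z\pm h=\begin{pmatrix}|z^*|^{1/2}&(1-|z^*|)^{1/2}\end{pmatrix}\begin{pmatrix}v&0\\0&\pm c\end{pmatrix}\begin{pmatrix}|z|^{1/2}\\(1-|z|)^{1/2}\end{pmatrix},$$
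so $z\pm h\in B_A$. The proof of (a), applied to these two points, gives an average of two slices that contains $z$ and has empty interior. ∎

The properties CWO-S and CWO-B of [2] require the conclusion of CWO only at points of the unit sphere and of the open unit ball, respectively. In general neither implies the other [2].

**Corollary 6.2.** *For C\*-algebras, each of CWO-S and CWO-B is equivalent to CWO.*

*Proof.* Suppose that CWO fails, so that $I\ne A$. By Theorem C(b), CWO-B fails at $0$. If $I\neq0$, then CWO-S fails at every unit vector of $I$. If $I=0$, then $A$ is infinite-dimensional, hence not strictly convex, and CWO-S fails at every non-extreme unit vector. ∎

The next corollary removes the compactness assumption from the theorem of [3] on $C_0(K,A)$.

**Corollary 6.3.** *Let $A$ and $B$ be nonzero C\*-algebras, and let $A\otimes B$ be any C\*-tensor product. Then $A\otimes B$ has CWO if and only if both $A$ and $B$ do.*

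*In particular, for a nonempty locally compact Hausdorff space $K$, the algebra $C_0(K,A)$ has P1 if and only if $K$ is scattered and $A$ is scattered with finite-dimensional irreducible representations.*

*Proof.* Slice maps show that $A$ and $B$ are isometric to 1-complemented subspaces of $A\otimes B$. Such subspaces inherit CWO [2, Proposition 4.3].

Conversely, suppose that $A^{**}$ and $B^{**}$ are products of matrix algebras. The algebra $(A\otimes B)^{**}$ is generated by commuting normal unital images of them. Let $p_\alpha$ and $q_\beta$ be the images of their minimal central projections. The projections $p_\alpha q_\beta$ are central and sum to $1$, and each $p_\alpha q_\beta(A\otimes B)^{**}$ is finite-dimensional. Now apply Theorem A. ∎

## 7. Sharpness

**The exponent in Theorem D is optimal.** In $\mathbb C$, take $x_{1,2}=e^{\pm\mathrm i\theta}$ with equal weights, $y=1$ and $\delta=1-\cos\theta$. The only decomposition of $y$ is the trivial one, and $|y-x_i|=\sqrt{2\delta}$.

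**Uniform stability cannot be omitted from Theorem 4.1.** Haller's space [9] with $\overline{\mathrm{P1}}$ but without P1 has $N=0$, and each of its summands has (co).

**Spin factors cannot be allowed in Theorem 6.1.** Let $X=H+\mathrm iH$, where $H$ is an infinite-dimensional real Hilbert space, with the spin norm
$$\|a+\mathrm ib\|^2=\big(|a|^2+|b|^2\big)+2\sqrt{|a|^2|b|^2-\langle a,b\rangle^2}.$$
Both summands are weakly lower semicontinuous, being the suprema of their values on finite-rank orthogonal projections of the pair $(a,b)$. If a net in $B_X$ converges weakly to a unit vector, both summands must therefore converge. The net then converges in the Hilbert norm, hence in $X$.

By Theorem D, every unit vector is thus interior to every convex combination of slices containing it. Since $X$ is not strictly convex, some unit vector belongs to the average of two disjoint slices. But here $F=0$, so (1.1) would say that this average has empty interior.
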